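\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{que}[lem]{Question}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{acor}{Corollary}[athm]
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\bC}{\mathbf C}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\SL}{\mathrm{SL}}

\title{Integral homology of configuration spaces of closed orientable surfaces}
\author{Claude}
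\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma_g$ be the closed orientable surface of genus $g\ge1$. We determine the integral homology groups of its unordered configuration spaces $C_n(\Sigma_g)$, for all $g$ and $n$. For an odd prime $p$ we give a formula for the mod-$p$ Betti numbers, prove that the $p$-primary torsion is killed by $p$, and find the least $n$ for which it is non-zero. At the prime $2$ we count the cyclic summands of each order. The largest order that occurs is the largest power of $2$ not exceeding $g+1$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $C_n(M)$ be the space of $n$-element subsets of a surface $M$. Write $\Sigma_g$ for the closed orientable surface of genus $g$, and $\Sigma_{g,1}$ for the complement of an open disc in it. Bianchi and Stavrou \cite{BS} computed the homology of $C_n(\Sigma_{g,1})$ modulo an odd prime. This leaves two questions.

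\begin{que}
What is the dimension of $H_i(C_n(\Sigma_g);\F_p)$, for $p$ an odd prime?
\end{que}
\begin{que}
Which abelian group is $H_i(C_n(\Sigma_g);\Z)$?
\end{que}

Both have been answered for the sphere \cite{Salvatore,Schiessl}. In positive genus only partial results were available, the most recent being the location of the first $p$-torsion for the torus when $p\ge5$ \cite{IR}. We answer both questions for all $i$, $n$ and $g\ge1$.

For a field $\F$ put
\[
P_g^\F=\sum_{n,i}\dim H_i(C_n(\Sigma_g);\F)\,t^ns^i,\qquad q=st,
\]
and define $P_{g,1}^\F$ in the same way from $\Sigma_{g,1}$.

\subsection{Homology modulo an odd prime}

\begin{defn}\label{defn:word}
Let $p$ be an odd prime. A \emph{word} is a weakly increasing sequence $\mu=(c_1,\dots,c_k)$, $k\ge0$, in which each of the letters $2,2p,2p^2,\dots$ occurs at most once, each of $p,p^2,\dots$ occurs an even number of times, and nothing else occurs. We set
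\begin{gather*}
|\mu|=c_1+\dots+c_k,\qquad [\mu]=q^{|\mu|}s^{-k},\\
\kappa_l(\mu)=\sum_{m\le l}(c_m-1)\quad(0\le l\le k),\qquad j_g(\mu)=\max\{l\mid\kappa_l(\mu)\le g\}.
\end{gather*}
The word $\mu$ \emph{moves at $g$} if $j_{g+1}(\mu)>j_g(\mu)$. We also allow $p=\infty$. Then $\F_p$ means $\Q$, the only words are $()$ and $(2)$, and $p$ divides no non-zero integer.
\end{defn}

Define the series
\begin{align*}
h_u&=\sum_\mu[\mu]\sum_{i=0}^uq^{2i}\Big(\tbinom ui-(1+s)\sum_{l=1}^k(-s)^{l-1}\min\big\{\tbinom ui,\tbinom u{i+c_1+\dots+c_l-1}\big\}\Big),\\
N_g&=\sum_{\mu\text{ not moving at }g}[\mu](qs)^{j_g(\mu)},\\
\Delta_g&=\frac{q^2}s\sum_{m\ge1,\ p\nmid m}t^{m-1}\sum_{\substack{(\mu,l):\ 2\notin\mu\\ \kappa_l(\mu)=g}}[\mu](qs)^l\ +\ \Delta'_g.
\end{align*}
Here $\Delta'_g=0$ unless $p=3$ and $g=2\ell+1$ is odd. In that case $\Delta'_g=(qs)^\ell(1-t^3)^{-1}\sum[\mu]$, summed over the words that do not contain $2$ and contain $3$ at least $\ell+2$ times.

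\begin{athm}\label{thm:A}
Let $g\ge0$, let $p$ be an odd prime or $\infty$, and take coefficients in $\F_p$. Then:
\begin{enumerate}
\item $\displaystyle P_{g,1}=\frac1{(1-t)(1-q^2)^{2g}}\sum_{u=0}^g\binom gu(2q)^{g-u}h_u$;
\item $\displaystyle P_g=\sum_{a\ge g}(-q)^{a-g}\Big(\frac{(1+q^3)(1+q^2s)}{(1-q^2)^2}P_{a,1}+\frac{q(1+s)}{1-t}N_a\Big)-(1+s)\Delta_g$.
\end{enumerate}
\end{athm}

Part (1) is a closed form of the Betti numbers that \cite{BS} determines recursively. The new statement is part (2). Only finitely many of its terms contribute to a given power of $t$.

\subsection{Odd torsion}

\begin{athm}\label{thm:B}
Let $g\ge1$ and let $p$ be an odd prime. The $p$-primary torsion of $H_*(C_n(\Sigma_g);\Z)$ is killed by $p$. The number of summands $\Z/p$ in $H_i(C_n(\Sigma_g);\Z)$ is therefore the coefficient of $t^ns^i$ in $(P_g^{\F_p}-P_g^\Q)/(1+s)$.
\end{athm}

The hypothesis $g\ge1$ is necessary, since $H_1(C_n(S^2);\Z)\cong\Z/(2n-2)$ for $n\ge2$.

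\begin{acor}[First torsion]\label{cor:first}
Let $g\ge1$ and let $p$ be an odd prime. The least $n$ for which $H_*(C_n(\Sigma_g);\Z)$ has $p$-torsion is $7$ if $(g,p)=(1,3)$, and otherwise it is
\[
\begin{cases}
2p&\text{if }g\le p-2,\\
2p+1&\text{if }p-1\le g\le 2p-3,\\
3p&\text{if }g=2p-2,\\
2p+2&\text{if }g\ge 2p-1.
\end{cases}
\]
\end{acor}

This number is bounded independently of $g$, whereas its analogue for $\Sigma_{g,1}$ is $\max\{2p,g+p+2\}$.

\subsection{Torsion at the prime two}
By \cite{BCT} we have $P_g^{\F_2}=(1+qs)P_{g,1}^{\F_2}$ and
\[
P_{g,1}^{\F_2}=(1-t)^{-1}(1-q)^{-2g}\prod_{i\ge1}(1-q^{2^i}/s)^{-1}.
\]
Together with the rational Betti numbers, this gives the total number of $2$-primary cyclic summands. It remains to count those of order at least $2^{r+1}$ for $r\ge1$. Let $L_{g,r}=\sum_n\ell_nq^n$, where
\[
\ell_n=\ell_{2g+2-n}=\sum_{m\ge1}\Big(\binom{2g}{n-2^{r+1}m}-\binom{2g}{n-2^{r+1}m-2}\Big)\qquad\text{for }n\le g+1.
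\]
An \emph{$r$-sequence} is a weakly increasing sequence $\nu=(c_1,\dots,c_k)$ with $c_k=2^{r+1}$ and $c_l\in\{2,4,\dots,2^r\}$ for $l<k$. Let $\Theta_{g,r}=\sum q^{|\nu|+k}$, summed over the $r$-sequences with $|\nu|-k\le g+1$.

\begin{athm}\label{thm:C}
Let $g,r\ge1$. The number of finite $2$-primary cyclic summands of order at least $2^{r+1}$ in $H_i(C_n(\Sigma_g);\Z)$ is the coefficient of $t^ns^i$ in
\[
\frac{1+q^2s}{s(1-t)}\sum_{a\ge g}(-q)^{a-g}\Big(\frac{1+q^3}{(1-q^2)^{2a+2}}L_{a,r}+\Theta_{a,r}\Big).
\]
For $\Sigma_{g,1}$ the corresponding series is $L_{g,r}/\big(s(1-t)(1-q^2)^{2g}\big)$.
\end{athm}

Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} together determine the groups $H_i(C_n(\Sigma_g);\Z)$. For example, they give $H^5(C_6(\Sigma_1);\Z)\cong\Z^9\oplus(\Z/2)^8$, which agrees with \cite[Table 2]{Napolitano}.

\begin{acor}[Exponent at two]\label{cor:exp}
For $g\ge1$, the $2$-primary torsion of $\bigoplus_nH_*(C_n(\Sigma_g);\Z)$ has exponent $2^{\lfloor\log_2(g+1)\rfloor}$.
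\end{acor}

\begin{acor}[Stable homology]\label{cor:stable}
For $g\ge1$ and $n\ge2i$, the isomorphism type of $H_i(C_n(\Sigma_g);\Z)$ depends on $n$ only through the set of odd primes dividing $n+g-1$.
\end{acor}

\subsection{Related work}
The rational Betti numbers are due to Drummond-Cole--Knudsen \cite{DCK}, and Napolitano \cite{Napolitano} tabulated integral groups for small $n$. For the torus, Chen--Zhang \cite{CZ} excluded $p$-torsion for $n\le p$. Idrissi--Roca i Lucio \cite{IR} extended this to $n<2p$ and showed that $H_{2p-2}(C_{2p}(\Sigma_1);\Z)$ has $p$-torsion exactly when $p\ge5$. They left open the remaining groups for $n=2p$, larger $n$, and higher genus. The exceptional behaviour of the prime $3$ that they observed is the first term of $\Delta'_1$. The analogue of Theorem \ref{thm:B} for $\Sigma_{g,1}$ is \cite[Corollary C.5]{BS}. Corollary \ref{cor:stable} sharpens, for these surfaces, the theorem of Cantero--Palmer \cite{CP} that the stable $p$-local homology depends only on the $p$-adic valuation of $2n-\chi$.

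Our chain model uses the cells and the divided power algebras of \cite{BS}, together with the view of configuration spaces as commutative monoids from \cite{RW}. The decomposition of tame modules in \cite{BS} is replaced here by Donkin's formula for tilting modules \cite{Donkin}. The role of $\SL_2$ in the exterior algebra of a symplectic space is a case of modular Howe duality \cite{McNinch}. We borrow minimal tilting complexes (see \cite{Gruber}) and resolutions over exterior algebras in the style of \cite{EFS}. The series $L_{g,r}$ describes the cokernel of the symplectic form on the integral exterior algebra, which was computed by Lee--Packer \cite{LP}; see also \cite{FM}.

The main new step is Proposition \ref{prop:key}. We treat only the additive structure of homology, and not the action of the mapping class group.

\part{Reduction to an Ext problem}

\section{A chain model}

Let $\Gamma=\Gamma(y)$ be the divided power algebra, with basis $y^{[m]}$. We extend its scalars without comment. Tensor products of $\Gamma$-modules are formed using the coproduct $y^{[m]}\mapsto\sum_ay^{[a]}\otimes y^{[m-a]}$. A chain on the one-point compactification $C_n(M)^+$ has \emph{weight} $n$ and a \emph{dimension}. The element $y$ has weight and dimension $2$.

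\begin{defn}
Let $W_g=\Lambda(x_1,\dots,x_{2g})\otimes\Gamma(y_1,\dots,y_{2g})$, where $x_i$ has weight and dimension $1$, and $y_i$ has weight and dimension $2$. Let $\delta$ be the derivation with $\delta x_i=0$ and $\delta y_i^{[m]}=x_iy_i^{[m-1]}$. Let $y^{[m]}$ act on $W_g$ as $\omega^m/m!$, where $\omega=\sum_i x_{2i-1}x_{2i}$.

For a complex $(X,\delta)$ of $\Gamma$-modules, let
\[
K(X)=\Z[e]/(e^2)\otimes\Gamma(v)\otimes X,
\]
with differential $e\delta$, and with $y^{[m]}$ acting as $y^{[m]}-ev\,y^{[m-1]}$. Here $e$ and $v$ have weight $1$, and dimensions $0$ and $2$ respectively. Let $K_0(X)=\Z[e]/(e^2)\otimes X$ be the untwisted version, obtained by killing all $v^{[m]}$ with $m\ge1$.
\end{defn}

The Koszul complex $(W_g,\delta)$ has homology $\Z$, generated by $1$.

\begin{prop}\label{prop:model}
Let $K'$ be obtained from $K(W_g)$ by multiplying the differential by $2$ and the action of $y^{[m]}$ by $2^m$. The reduced chain complex of $\bigvee_nC_n(\Sigma_g)^+$ is quasi-isomorphic to $\Z\otimes^L_\Gamma K'$. After inverting $2$, we may replace $K'$ by $K(W_g)$.
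\end{prop}

\begin{proof}
For a compact space $X$ put $\bC(X)=\bigvee_nC_n(X)^+$, where $C_n(X)^+$ is the quotient of the $n$th symmetric power by the tuples with a repeated point. This is a functor to commutative monoids under superposition, and it takes disjoint unions to smash products. It commutes with geometric realisation, because in each weight it is built from finite limits and colimits.

Let $\vee_k$ be a bouquet of $k$ circles, and let $\zeta\colon\vee_1\to\vee_{2g}$ be the usual product of commutators. The surface $\Sigma_g$ is the mapping cone of $\zeta$, that is, the realisation of $[b]\mapsto *\sqcup(\vee_1)^{\sqcup b}\sqcup\vee_{2g}$. Hence $\bC(\Sigma_g)$ is the bar construction $B(\bC(*),\bC(\vee_1),\bC(\vee_{2g}))$.

Give $\bC(\vee_k)$ the cells of \cite[Proposition 3.3]{BS}, which record the number of points on each open arc, with or without a further point $e$ at the vertex. All maps in the bar construction are then cellular. By \cite[Proposition 3.9]{BS}, the cellular chain algebra is
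\[
A_k=\Z[e]/(e^2)\otimes\Lambda(x_1,\dots,x_k)\otimes\Gamma(y_1,\dots,y_k),
\]
where $x_i$ and $y_i^{[m]}$ stand for $1$ and $2m$ points on the $i$th arc. The cell with $n$ points on one arc has two faces that are not at infinity, with incidence numbers $-1$ and $(-1)^{n-1}$. After changing the sign of $e$, we get $\partial x_i=0$ and $\partial y_i^{[m]}=2ex_iy_i^{[m-1]}$.

Call the generators of $A_1$ instead $x_0,y_0$. By \cite[Theorem 3.13 and Lemma 4.13]{BS}, $\zeta$ induces $x_0\mapsto0$ and $y_0^{[m]}\mapsto(2\omega)^m/m!$. We have to compute $A_0\otimes^L_{A_1}A_{2g}$.

Form $A_1\otimes\Gamma(v)$ with $\partial v^{[m]}=x_0v^{[m-1]}$. The element $y=y_0-2ev$ is a cycle with divided powers, and
\[
A_1\otimes\Gamma(v)=A_0\otimes\Gamma(y)\otimes\big(\Lambda(x_0)\otimes\Gamma(v)\big)
\]
as differential algebras. The last factor has homology $\Z$. So if $F$ is a free resolution of $\Z$ over $\Gamma(y)$, then $F\otimes_\Gamma(A_1\otimes\Gamma(v))$ is a semifree resolution of $A_0$ over $A_1$. Tensoring it with $A_{2g}$ gives $F\otimes_\Gamma K'$. For the last claim, rescale $y$ and the $y_i$.
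\end{proof}

By Poincar\'e duality, $H_i(C_n(\Sigma_g))\cong\widetilde H^{2n-i}(C_n(\Sigma_g)^+)$. In characteristic other than $2$, the series $P_g^\F$ is therefore the Poincar\'e series of $\Ext_\Gamma(K(W_g),\F)$, with the following conventions. Weight $n$ in $W_g$ or in $\Gamma$ counts $q^n$, the element $e$ counts $qs$, the element $v^{[m]}$ counts $t^m$, and each Ext-degree counts $s^{-1}$. Setting $e=0$ gives the model of \cite[Theorem B]{BS} for $\Sigma_{g,1}$.

\section{Splitting the Koszul complex}

Let $V=\Z\{u,z\}$ be the standard representation of $\SL_2$. We identify $\Gamma$ with the distribution algebra of the unipotent subgroup fixing $z$, so that $yu=z$ and every $\SL_2$-module is a $\Gamma$-module.

The complexes $X=\bigoplus_jX^j$ below have a \emph{degree} $j$, which $\delta$ lowers by $1$. They also have a \emph{level}, which $\delta$ preserves and $y$ raises by $2$. Weight and dimension both equal degree plus level. An $\SL_2$-module has \emph{centre} $c$ if its vectors of torus character $\lambda$ have level $c+\lambda$. We call $\lambda$ the \emph{offset}.

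\begin{defn}
Let $Q$ be the exterior algebra on $V$, with $\delta=z\wedge-$. Write $u'=1$ and $\sigma=z\wedge u$, and grade $Q$ by
\[
Q^1=\Z u',\qquad Q^0=V,\qquad Q^{-1}=\Z\sigma.
\]
The elements $u,\sigma$ have level $0$, and $z,u'$ have level $2$. Let $X_1=Q/\Z\sigma$ and $X_g=X_1^{\otimes g}$.
\end{defn}

The module $X_g^j$ is a sum of copies of $V^{\otimes(g-j)}$ of centre $g+j$. The augmentation $u\mapsto1$ makes $X_g$ a resolution of $\Z$. There are exact sequences, split in each degree,
\begin{equation}\label{eq:ses}
0\to\sigma\otimes X_g\to Q\otimes X_g\to X_{g+1}\to0.
\end{equation}
Their connecting map is, up to sign, the map $\pi\colon X_1\otimes X_g\to X_g$ given by the augmentation of $X_1$.

All these complexes are $\SL_2$-equivariant modules over the graded Hopf algebra $\Lambda(V)$, and $Q$ is its regular module. For any such module $X$, the usual untwisting gives
\begin{equation}\label{eq:untwist}
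Q\otimes X\cong Q\otimes X^\flat,
\end{equation}
where $X^\flat$ is $X$ with the zero action of $V$, and so with $\delta=0$.

\begin{lem}\label{lem:split}
As a complex of $\Gamma$-modules, $W_g\cong X_g\oplus(Q\otimes U_g)$, where $U_g$ is a sum of shifted tensor powers of $V$. If $f$ is a series-valued invariant that is additive on direct sums and is multiplied by $q^n$ under a weight shift by $n$, then
\[
f(W_{g+1})+\frac{f(W_g)}q-\frac{f(Q\otimes W_g)}{(1-q^2)^2}=f(X_{g+1})+\frac{f(X_g)}q-f(Q\otimes X_g).
\]
\end{lem}

\begin{proof}
For each monomial $u$ of $\Gamma(y_1,y_2)$ choose $u'\in W_1$ with $\delta u'=\omega u$. By exactness of the Koszul complex, the elements $u,\delta u,\omega u,u'$ form a basis of $W_1$, once we omit $\delta1=0$. They span a copy of $X_1$ for $u=1$, and a shifted copy of $Q$ for each other $u$. The shifts have generating function $(1-q^2)^{-2}-1$. Since $W_g=W_1^{\otimes g}$, the first claim follows from \eqref{eq:untwist}. For the second, expand $W_{g+1}=W_1\otimes W_g$ and use
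\[
Q\otimes Q\otimes U_g\cong(Q\otimes X_1\otimes U_g)\oplus(Q\otimes\sigma\otimes U_g).\qedhere
\]
\end{proof}

\part{Odd primes}

In this part $p$ is an odd prime, $\F=\F_p$, and $\Ext(X)=\Ext_\Gamma(X,\F)$. We call the Ext-degree the \emph{row}. A cochain has the level of the bar chains on which it is supported. Sections \ref{sec:tilting}--\ref{sec:proofA} also apply with $p=\infty$, if one ignores Bocksteins and Frobenius twists and reads $\Z_p$ as $\Q$.

\section{Tilting modules}\label{sec:tilting}

Over $\F$ the algebra $\Gamma$ is a tensor product of truncated polynomial algebras on the $y^{[p^i]}$. Hence
\[
R:=\Ext(\F)=\bigotimes_{i\ge0}\Lambda(\alpha_i)\otimes\F[\beta_i],
\]
with $\alpha_i$ in row $1$ and level $2p^i$, and $\beta_i$ in row $2$ and level $2p^{i+1}$. The Bockstein $\fb$ is the derivation with $\fb\alpha_{i+1}=\beta_i$ and $\fb\alpha_0=\fb\beta_i=0$. We identify monomials with words by $\alpha_i=(2p^i)$ and $\beta_i=(p^{i+1},p^{i+1})$. Write $\alpha=\alpha_0$ and $\rho=\sum_{2\notin\mu}[\mu]$.

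A \emph{tilting module} is a summand of a finite sum of tensor powers of $V$. We use the following facts; see \cite{Donkin} and \cite[II.3.19, II.4 and II.E]{Jantzen}.
\begin{itemize}
\item Over $\F$ and over $\Z_p$, tilting modules form a Krull--Schmidt category and are determined by their characters. The indecomposables $T(m)$ are indexed by their highest weights $m\ge0$ and are compatible with reduction modulo $p$.
\item A \emph{good} module is one filtered by symmetric powers $S^mV$. Good modules include the tilting modules, and are closed under summands and tensor products. The factors can be ordered with $m$ increasing towards the top. Higher $\SL_2$-extension groups from a tilting module to a good module vanish.
\item Over $\F$, we have $T(m)=S^mV$ for $m\le p-1$. For $0\le r\le p-1$, the module $T(p-1+r)$ is free over $\F[y]/(y^p)$. Its character is that of $S^{p-1}V$ times $\phi_r$, where $\phi_0=1$ and $\phi_r(x)=x^r+x^{-r}$.
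\item With $(-)^{\mathrm{Fr}}$ the Frobenius twist, $T(p-1+r+pb)\cong T(p-1+r)\otimes T(b)^{\mathrm{Fr}}$ and $S^{p-1+pb}V\cong T(p-1)\otimes(S^bV)^{\mathrm{Fr}}$.
\end{itemize}

For a tilting module $T$ of centre $0$, let $h(T)$ and $a(T)$ be the Poincar\'e series of $\Ext(T)$ and $\alpha\Ext(T)$. The extension $0\to\F z\to V\to\F u\to0$ has class $\alpha$. Tensoring it with $T$ gives a long exact sequence, and so
\begin{equation}\label{eq:ha}
(1+s)\,a(T)=(1+q^2)\,h(T)-q\,h(V\otimes T).
\end{equation}

\begin{lem}\label{lem:tilt}
Let $T$ be a tilting module, and let $0\le m\le p-2$ and $0\le r\le p-1$.
\begin{enumerate}
\item We have $h(T(m))=(q^{-m}+q^{m+2}/s)\rho$ and
\[
h(T(p-1+r)\otimes T^{\mathrm{Fr}})=q^{1-p}\phi_r(q)\,h(T)|_{q\mapsto q^p}.
\]
In particular, the positive rows of $\Ext(T)$ vanish in offsets $\le1$.
\item We have $a(T(0))=q^2s^{-1}\rho$, $a(T(p-2))=q^{p+2}s^{-2}\rho$, and
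\[
a(T(2p-2)\otimes T^{\mathrm{Fr}})=q^{2-2p}a(T)|_{q\mapsto q^p}.
\]
On all other modules listed in (1), $a$ vanishes. In particular, $\alpha$ kills every class whose offset is not divisible by $p$.
\item The $\fb$-cohomology of $\Ext(T)$ has the same graded dimension as the rational Ext groups of the lift of $T$ to $\Z_p$. It lies in rows $0$ and $1$, and $\fb$ vanishes on row $0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The module $T(m)$ is $\F[y]/(y^{m+1})$, on which $y^{[p^i]}$ acts trivially for $i\ge1$. The first formula follows by the K\"unneth theorem. The module $T'=T(p-1+r)\otimes T^{\mathrm{Fr}}$ is free over $\F[y]/(y^p)$, so $\Ext(T')=\Ext_{\Gamma/(y)}(T'/yT',\F)$. The generators of $T(p-1+r)$ have offsets $1-p\pm r$, which differ by less than $2p$. So $T'/yT'$ is a sum of one or two shifted copies of $T^{\mathrm{Fr}}$, and the second formula follows. The vanishing follows by induction on the highest weight.

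(2) Apply \eqref{eq:ha}. For $m\le p-2$ use $V\otimes T(m)=T(m-1)\oplus T(m+1)$, with $T(-1)=0$, and $h(T(p-1))=q^{1-p}(1-q^{2p}s^{-2})\rho$. For $T'$, multiply $\phi_r$ by $x+x^{-1}$. If $r<p-1$, the product is a combination of $\phi_0,\dots,\phi_{p-1}$, and the right side of \eqref{eq:ha} vanishes by (1). If $r=p-1$, the extra term $x^p+x^{-p}$ gives a summand $T(p-1)\otimes(V\otimes T)^{\mathrm{Fr}}$, which yields the stated recursion.

(3) Let $T$ be indecomposable. The proof of (1) shows that, for some $i$, $\Ext(T)$ is free over $R_i^+=\F[\beta_i]\otimes\bigotimes_{l>i}\Lambda(\alpha_l)\otimes\F[\beta_l]$. Its generators lie in rows $0$ and $1$. In each of these rows there are as many generators as factors in a good filtration of $T$, since both numbers double at a step with $r>0$ and are unchanged when $r=0$. This number is also the dimension of the rational Ext group in that row.

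The $\fb$-cohomology of $R_i^+$ is $\F$. Filtering by the level of the generators therefore bounds the $\fb$-cohomology of $\Ext(T)$ above by the generators. It is bounded below by the rational Ext groups, so equality holds. Row $0$ consists only of generators, so $\fb$ vanishes on it.
\end{proof}

\begin{rem}
By (2), $\alpha$ acts non-trivially on $\Ext(T(2p-2))$, although $T(2p-2)$ is free over $\F[y]/(y^p)$. The action of $\alpha_0$ described in \cite[Theorem C]{BS} should therefore be understood on an associated graded module. We do not use that description.
\end{rem}

The exact sequences in the next proof are standard in the study of $\SL_2$; compare \cite{Parker}.

\begin{lem}\label{lem:res}
Over $\F$, the module $S^mV$ has a finite resolution $C(m)$ by tilting modules whose $j$th term satisfies
\[
q^ma(C(m)^j)=s^j\sum_{\mu:\ c_1+\dots+c_{j+1}=m+2}[\mu].
\]
\end{lem}

\begin{proof}
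For $m\le p-2$ take $C(m)=S^mV$ and use Lemma \ref{lem:tilt}(2). Otherwise write $m=pb+d$ with $0\le d<p$, and use induction. For $d=p-1$ take $C(m)=T(p-1)\otimes C(b)^{\mathrm{Fr}}$.

Let $d\le p-2$, so that $b\ge1$. The module $M=T(p+d)\otimes(S^{b-1}V)^{\mathrm{Fr}}$ is a summand of $V^{\otimes(d+1)}\otimes S^{pb-1}V$, and is therefore good. Its character gives an exact sequence
\[
0\to S^{pb-d-2}V\to M\to S^mV\to0.
\]
The inclusion lifts to a map of tilting resolutions. Let $C(m)$ be the cone of this lift, so that
\[
C(m)^j=T(p+d)\otimes(C(b-1)^j)^{\mathrm{Fr}}\ \oplus\ C(pb-d-2)^{j-1}.
\]

Partial sums of words are congruent to $0$ or $2$ modulo $p$. So for $d\ne0,p-2$, both sides of the asserted formula vanish. For $d=0$ only the second summand contributes, and the formula follows by putting the letter $2$ in front of a word. For $d=p-2$, the relevant words do not contain $2$. The first summand accounts for those without the letter $p$, which are $p$ times arbitrary words. The second accounts for those beginning with $p,p$, which arise from words beginning with $2$ by replacing that letter.
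\end{proof}

\section{The word filtration}

For a bounded complex $X$ of $\Gamma$-modules, filter the total cobar complex by the subcomplexes $F^j$ of cochains supported in degrees $\ge j$. This gives a spectral sequence with $E_1^{j,i}(X)=\Ext^i(X^j)$, whose first differential we again call $\delta$. For $X=X_g$ it converges to $R$. Let $F_g^jR$ be the resulting filtration.

\begin{lem}\label{lem:lower}
Let $\mu$ be a word and $j=j_g(\mu)$.
\begin{enumerate}
\item We have $\mu\in F_g^jR$.
\item If $\mu$ moves at $g$, it has a representative in $F^j$ whose leading term in $E_1^j(X_g)$ is killed by $\pi^*\colon E_1(X_g)\to E_1(X_{g+1})$.
\end{enumerate}
\end{lem}

\begin{proof}
The identifications $X_a\otimes X_{a'}=X_{a+a'}$ give filtered pairings of cobar complexes that induce the product of $R$. Write $\mu$ as an ordered product of generators. To each generator lying within the first $j$ letters, allot $\sum(c_l-1)$ of the $g$ tensor factors, the sum being over its letters. Allot the remaining factors to the next generator, if there is one. This reduces both claims to the case where $\mu$ is $\alpha_i$ or $\beta_i$. In that case (1) follows from (2) by induction on $g$.

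Suppose that $g+1=\kappa_k(\mu)$, where $k$ is the length of $\mu$. The image of the leading term lies in $\Ext^1(X_{g+1}^{k-1})$, in level $|\mu|=g+1+k$. This is offset $1$, so the group vanishes by Lemma \ref{lem:tilt}(1).

The remaining case is $\mu=\beta_i$ and $g+1=c-1$, with $c=p^{i+1}$. The image of the leading term is then the pullback of $\beta_i$ along $V^{\otimes(c-1)}\to\F$. This map factors through the summand $T(c-1)$. By Lemma \ref{lem:tilt}(1), $h(T(c-1))=q^{1-c}h(\F)|_{q\mapsto q^c}$, so row $2$ of $\Ext(T(c-1))$ vanishes in level $2c$.
\end{proof}

Write $\cH(X)$ for the Poincar\'e series of $E_2(X)$.

\begin{prop}\label{prop:key}
Over $\Z_p$ there are decompositions $X_g\cong Y_g\oplus(Q\otimes T_g)$, where $T_g$ is a graded tilting module and $Y_g^j$ is a tilting module of centre $g+j$. Modulo $p$ the following hold.
\begin{enumerate}
\item The spectral sequence of $Y_g$ degenerates at $E_2$, and $E_2(Y_g)=\gr_{F_g}R$.
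\item The subspace $F_g^jR$ is spanned by the words $\mu$ with $j_g(\mu)\ge j$.
\item We have $\cH(X_{g+1})+q^{-1}\cH(X_g)-\cH(Q\otimes X_g)=(1+q^{-1})N_g$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: construction of $Y_g$.} Splice the sequences \eqref{eq:ses} to get
\[
0\to\Z_p\to Q\otimes X_0\to Q\otimes X_1\to\cdots.
\]
This is an equivariant resolution by free $\Lambda(V)$-modules, and its modules of cycles are the $X_g$. By \eqref{eq:untwist}, its terms lie in the Krull--Schmidt category of modules $Q\otimes T$ with $T$ graded tilting. Gaussian elimination splits it into a contractible complex and a minimal complex, that is, one in which no component of the differential between indecomposable summands is invertible. Let $Q\otimes D_g$ be the terms of the minimal complex, and $Y_g$ its modules of cycles. We obtain the stated decomposition, and \eqref{eq:ses} becomes the sum of split sequences and a sequence
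\begin{equation}\label{eq:sesY}
0\to\sigma\otimes Y_g\to Q\otimes D_g\to Y_{g+1}\to0.
\end{equation}
Since $Q\otimes T_g$ is acyclic, $Y_g$ and $X_g$ induce the same filtration on $R$.

Reduce modulo $p$ and take the elements killed by $V$ in the resolution. The resulting complex computes $\Ext^*_{\Lambda(V)}(\F,\F)\cong S^*V$. Its part of centre $c$ is therefore a tilting resolution
\[
\cdots\to X_{c-2}^2\to X_{c-1}^1\to X_c^0
\]
of $S^cV$. A map between indecomposable modules $Q\otimes T$ is invertible exactly when it is invertible on these socles modulo $p$. Hence the $D_{c-j}^j$ form a minimal tilting resolution of $S^cV$. Any two finite tilting resolutions are homotopy equivalent, so the minimal one is a summand of each. In particular, $D_g^j$ is a summand of $C(g+j)^j$.

\emph{Step 2: counting.} For this step, record the degree $j$ by a separate variable $\xi$, which is set equal to $q$ at the end. Let $M_g$ and $N_g$ be the sums of $[\mu](\xi s)^{j_g(\mu)}$ over the words that do and do not move at $g$. The condition $c_1+\dots+c_{j+1}=g+j+2$ says that $\mu$ moves at $g$ and $j=j_g(\mu)$. So Lemma \ref{lem:res} gives
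\[
a(D_g)\le M_g
\]
coefficientwise, where $a$ now takes degrees and centres into account.

The complex $E_1(Q\otimes T)$ is the piece $\Ext(\sigma\otimes T)\to\Ext(V\otimes T)\to\Ext(u'\otimes T)$ of the long exact sequence used for \eqref{eq:ha}. Its homology at each end is a copy of $\alpha\Ext(T)$, and it is exact in the middle. Hence
\[
\cH(Q\otimes D_g)=(\xi^{-1}+\xi s)\,a(D_g).
\]

We prove (1) and (2) by induction on $g$, the case $g=0$ being clear. Assume them for $g$, so that $\cH(Y_g)=M_g+N_g$. The sequence \eqref{eq:sesY} splits in each degree, so it gives a long exact sequence of $E_2$-terms. Let $n_g$ be the series of the image of its connecting map $E_2(Y_g)\to E_2(Y_{g+1})$, which is a component of $\pi^*$. Lemma \ref{lem:lower}(2) gives $n_g\le N_g$. Therefore
\begin{align*}
\cH(Y_{g+1})&=\cH(Q\otimes D_g)+(1+\xi^{-1})n_g-\xi^{-1}\cH(Y_g)\\
&\le\xi sM_g+N_g=\sum_\mu[\mu](\xi s)^{j_{g+1}(\mu)}.
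\end{align*}
In each level the last series has total dimension $\dim R$, which is a lower bound for the dimension of $E_2(Y_{g+1})$. So equality holds throughout. This proves (1) for $g+1$, and together with Lemma \ref{lem:lower}(1) it proves (2). It also shows that $n_g=N_g$. Part (3) follows, because split sequences have zero connecting maps.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proofA}

We first deal with the summands $Q\otimes T$.

\begin{lem}\label{lem:typical}
Let $T$ be a graded $\Gamma$-module that is free over $\Z_p$. In the derived category of $\Gamma$-modules,
\[
K_0(Q\otimes T)\simeq\Z_p\{\sigma,z,eu,eu'\}\otimes T,\qquad K(Q\otimes T)\simeq\Gamma(v)\otimes K_0(Q\otimes T),
\]
where $\Gamma$ acts on the right-hand sides only through $T$.
\end{lem}

\begin{proof}
Since $K(Q\otimes T)=K(Q)\otimes T$, we may take $T=\Z_p$. Both complexes arise by base change from the analogous complex over the polynomial ring $\Z_p[v]$. The homology of that complex is free over $\Z_p[v]$ with trivial $\Gamma$-action. It has basis $\sigma$ in degree $-1$, $z$ and $eu$ in degree $0$, and $eu'$ in degree $1$.

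The complex has two further gradings. One is the level, with $e$ in level $0$ and $v$ in level $2$. The other is the degree plus the exponent of $e$ minus the exponent of $v$. They force the $k$-invariants between adjacent degrees to have coefficients in $\Ext^2_\Gamma(\Z_p,\Z_p)$ in level $4$. This group is zero, because $R$ vanishes in level $4$.

The remaining $k$-invariant, from $\sigma$ to $eu'$, is $v^3$ times a class in $\Ext^3_\Gamma(\Z_p,\Z_p)$ of level $8$. This group is $\Z/3$ if $p=3$, and zero otherwise. Since $v^3=6v^{[3]}$, the invariant vanishes after either base change.
\end{proof}

Now let $E=E_1(Y_g)$, and let $\F[\epsilon]$ be the dual of $\Gamma(v)$. The subcomplex $eK(Y_g)$ and the quotient by it have zero differential. The connecting map between their Ext groups is
\[
D=\delta+\alpha\,\partial_\epsilon\colon E[\epsilon]\to E[\epsilon],
\]
up to a sign in the second term, which plays no role. Thus $\Ext(K(Y_g))$ is an extension of $\ker D$ by $\coker D$. We have $D^2=0$.

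\begin{lem}\label{lem:twist}
Filter $(E[\epsilon],D)$ by the degree in $\epsilon$. The resulting spectral sequence starts from $(\gr_{F_g}R)[\epsilon]$. Up to units, its non-zero differentials are the following, where $2\notin\mu$.
\begin{enumerate}
\item[(I)] $\mu\epsilon^m\mapsto\alpha\mu\,\epsilon^{m-1}$, if $p\nmid m$ and $j_g(\alpha\mu)=j_g(\mu)$.
\item[(II)] $\alpha\mu\,\epsilon^m\mapsto\beta_0\mu\,\epsilon^{m-2}$, if $p=3$, $m\equiv2\pmod3$ and $j_g(\beta_0\mu)=j_g(\alpha\mu)-1$.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition \ref{prop:key}, the first differential is (I). Let $x\epsilon^m$ survive it, with $x\in E^j$ and $\delta x=0$. If $p\mid m$ or $\alpha x=0$, then $x\epsilon^m$ is a $D$-cycle. Otherwise $\alpha x=\delta x'$ with $x'\in E^{j-1}$, and
\[
D(x\epsilon^m-mx'\epsilon^{m-1})=-m(m-1)\,\alpha x'\epsilon^{m-2}.
\]
The offset of $x'$ exceeds that of $x$ by $3$. By Lemma \ref{lem:tilt}(2), the right side vanishes unless $p=3$ and $m\equiv2\pmod3$. In that case $\partial_\epsilon\epsilon^{m-2}=0$, so there are no later differentials.

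It remains to identify the class of $\alpha x'$ when $p=3$. If $x$ is the class of a word without the letter $2$, then $\alpha x'$ has level $4$ modulo $6$, where $R$ vanishes. So let $x$ be the class of $\alpha\mu$, represented by a cocycle $\tilde x\in F^j$. The cochain $\alpha\tilde x$ is a coboundary. By degeneration at $E_2$, it equals $d\tilde x'$ with $\tilde x'\in F^{j-1}$, and we may take $x'$ to be the leading term of $\tilde x'$.

Choose a cobar cochain $w$ with $dw=\alpha\alpha$. The cocycle $\alpha\tilde x'\pm w\tilde x\in F^{j-1}$ has leading term $\alpha x'$ and represents the Massey product $\langle\alpha,\alpha,\alpha\mu\rangle$. Since $\langle\alpha,\alpha,\alpha\rangle=\pm\beta_0$, this product contains $\pm\beta_0\mu$. Its indeterminacy lies in $\alpha R$, which vanishes in levels divisible by $6$. This gives (II).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
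(1) As a $\Gamma$-module, $W_g=\Gamma(y_1,\dots,y_{2g})\otimes(V\oplus\Z\{x_1,x_2\})^{\otimes g}$. It therefore suffices to show that $h_u=q^uh(V^{\otimes u})$. This holds for $u=0$.

Let $d_{u,m}=\binom ui-\binom u{i-1}$, with $i=(u-m)/2$, be the multiplicity of $S^mV$ in a good filtration of $V^{\otimes u}$. Tilting modules are determined by their characters, so Lemma \ref{lem:res} gives
\[
q^ua(V^{\otimes u})=\sum_md_{u,m}\,q^{u-m}\sum_{(\mu,l):\ c_1+\dots+c_l=m+2}(-s)^{l-1}[\mu].
\]
The numbers $f_u(i)=\min\{\binom ui,\binom u{i+m+1}\}$ satisfy $f_0=0$. They obey Pascal's rule, except that $f_{u+1}(i)-f_u(i)-f_u(i-1)=d_{u,m}$ when $2i=u-m$. Hence $h_u$ satisfies the recursion given by \eqref{eq:ha}.

(2) For $g\ge1$ we have $j_g(\alpha\mu)=1+j_{g-1}(\mu)$. So the condition on $\mu$ in (I) says that $\kappa_l(\mu)=g$ for some $l\ge0$. This is also true for $g=0$.

The condition in (II) says that $g\ge1$ and $j_g(\beta_0\mu)=j_{g-1}(\mu)$. The letter $3$ adds $2$ to $\kappa$, and each later letter adds at least $5$. So the condition holds exactly when $g=2\ell+1$ and $\mu$ contains $3$ at least $\ell$ times, and then $j_g(\beta_0\mu)=\ell$.

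Thus $\Delta_g$ counts the targets in Lemma \ref{lem:twist}. Each of these differentials removes one class from the cokernel and one, of homological degree one higher, from the kernel. Let $k_0(X)$ be the series of $\Ext(K_0(X))$. By Lemmas \ref{lem:split} and \ref{lem:typical},
\begin{equation}\label{eq:PDelta}
\widetilde P_g:=P_g+(1+s)\Delta_g=k_0(W_g)/(1-t).
\end{equation}

Let $h(X)$ be the series of $E_1(X)$, and let $\iota$ be that of $E_1(X)/\ker\delta$. Then $h=\cH+(1+q)\iota$ and $k_0=(\cH+\iota)+qs(\cH+q\iota)$. Hence
\[
(1+q)\,k_0(X)=(1+q^2s)\,h(X)+q(1+s)\,\cH(X).
\]
Since $h$ is additive on \eqref{eq:ses}, Proposition \ref{prop:key}(3) gives
\[
k_0(X_{g+1})+q^{-1}k_0(X_g)-k_0(Q\otimes X_g)=(1+s)N_g.
\]
By Lemma \ref{lem:typical}, $k_0(Q\otimes W_g)=q^{-1}(1+q^3)(1+q^2s)(1-t)P_{g,1}$. Lemma \ref{lem:split} now yields
\[
\widetilde P_g+q\widetilde P_{g+1}=\frac{(1+q^3)(1+q^2s)}{(1-q^2)^2}P_{g,1}+\frac{q(1+s)}{1-t}N_g.
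\]
Iterating this identity proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:B} and its corollary}

Write $b(N)$ for the dimension of the $\fb$-cohomology of $N$. For a finite complex of free $\Z_p$-modules, $b$ of the mod-$p$ cohomology is at least the rational dimension. Equality holds exactly when the torsion is killed by $p$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemmas \ref{lem:typical} and \ref{lem:tilt}(3), we need only consider $K(Y_g)$. Put $E=E_1(Y_g)$, $I=\im\delta\subset E$, and $H=E_2(Y_g)=\gr_{F_g}R$.

\emph{Step 1: an adapted basis of $R$.} Let $\nu$ range over the words whose last letter is $2p^i$ with $i\ge1$. Let $\bar\nu$ be obtained by replacing that letter with $p^i,p^i$. Every word other than $1$ and $\alpha$ is a $\nu$ or a $\bar\nu$.

The element $\fb\nu$ is $\pm\bar\nu$ plus words of type $\nu$, obtained by splitting an earlier letter. These words have partial sums at most those of $\bar\nu$, and so have filtration at least $j_g(\bar\nu)$. Hence $1$, $\alpha$ and the \emph{pairs} $(\nu,\fb\nu)$ form a basis adapted to $F_g$, in which $\fb\nu$ has filtration $j_g(\bar\nu)$.

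The \emph{jump} $j_g(\bar\nu)-j_g(\nu)$ of a pair is $0$, $1$ or $2$. A pair of jump $1$ has both members in row $0$ of $H$, or both in row $1$. A pair has jump $2$ exactly when the last $\kappa_l(\bar\nu)$ equals $g$. Then $\bar\nu$ is in row $0$ and degree $|\nu|-g$, and $\nu$ is in row $1$ and degree $|\nu|-g-2$. In particular, the $\fb$-cohomology of $H$ lies in rows $0$ and $1$.

\emph{Step 2: the untwisted complex.} Consider the exact sequences of $\fb$-complexes
\[
0\to I^j\to(\ker\delta)^j\to H^j\to0,\qquad 0\to(\ker\delta)^j\to E^j\to I^{j+1}\to0.
\]
Lemma \ref{lem:tilt}(3) and induction on $j$, starting from $I^0=0$, show that all these terms have $\fb$-cohomology only in rows $0$ and $1$. Since $\fb$ vanishes on row $0$, all connecting maps are zero. So $b$ is additive on both sequences, in each row, and $b(E)=2b(I)+b(H)$.

We have $\Ext(K_0(Y_g))=\bigoplus_jH^*(F^j/F^{j+2})$. By degeneration at $E_2$, the filtered cobar complex is a sum of one-dimensional complexes and of acyclic two-dimensional complexes whose generators differ in filtration by at most $1$. It follows that $\ker(H^*(F^j)\to R)$ maps isomorphically onto $I^j$. The long exact sequence of $F^{j+2}\subset F^j$ then filters $H^*(F^j/F^{j+2})$ by $\fb$-subcomplexes, with layers
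\[
I^j,\qquad F_g^jR/F_g^{j+2}R,\qquad I^{j+2}.
\]
Let $\cR$ be the sum of the middle layers. Then $b(\Ext(K_0(Y_g)))\le2b(I)+b(\cR)$.

Fix a level $\ge4$, and let $n_2$ be the number of pairs of jump $2$ in it. Pairs of jump $0,1,2$ contribute $0,2,2$ to $b(H)$, and $0,2,4$ to $b(\cR)$. Hence $2b(I)+b(\cR)=b(E)+2n_2$.

Let $E_r^\Q$ be the rational spectral sequence of $Y_g$. By Lemma \ref{lem:tilt}(3) and additivity, each row of $E_1^\Q$ has the same Euler characteristic in $j$ as that row of the $\fb$-cohomology of $H$. By Step 1 this is $\pm n_2$ in each of rows $0$ and $1$. So $\dim E_2^\Q\ge2n_2$, and
\[
2b(I)+b(\cR)\le\dim E_1^\Q+\dim E_2^\Q=\dim\Ext_\Gamma(K_0(Y_g),\Q).
\]
The same bound holds in levels $0$ and $2$, where $b(\cR)-b(H)=1\le\dim E_2^\Q$. The reverse inequality holds in every multidegree. So $2b(I)+b(\cR)$ equals the rational dimension in every multidegree.

\emph{Step 3: the twist.} Since $g\ge1$, we have $\Delta_g=0$ for $p=\infty$. Thus the twist does not change the rational dimensions for $X_g$, nor, by Lemma \ref{lem:typical}, for $Y_g$.

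Modulo $p$, filter by the degree in $\epsilon$. The associated graded of $\Ext(K(Y_g))$ is a subquotient of the $\fb$-complex $\Ext(K_0(Y_g))[\epsilon]$. By Lemma \ref{lem:twist}, it has the same outer layers $I[\epsilon]$. Its middle layer is obtained from $\cR[\epsilon]$ by deleting the sources of (I) and (II) from the upper halves $F^j/F^{j+1}$, and their targets from the lower halves $F^{j+1}/F^{j+2}$. No element is involved in two of these differentials. It suffices to show that the deletions do not increase $b$ in any weight.

In the basis of Step 1, $\cR$ is a sum of acyclic two-dimensional complexes and of \emph{isolated} basis elements. Deleting an isolated element lowers $b$ by one, and deleting any other element raises it by at most one.

The differentials are induced by the maps $\mu\mapsto\alpha\mu$ and $\alpha\mu\mapsto\beta_0\mu$. These lower the filtration by at most $0$ and $1$ respectively, and a differential occurs when the bound is attained. They commute with $\fb$ up to sign and take pairs to pairs. There are two exceptions: $1\mapsto\alpha$, which gives no differential as $g\ge1$, and $\alpha\mapsto\beta_0$, whose source is isolated.

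Suppose then that a pair of jump $J$ maps to a pair of jump $J'$. If there is a differential between the first members, then $J'\ge J$, and the target is isolated unless $J'=0$. If there is one between the second members, then $J\ge J'$, and the source is isolated unless $J=0$. Finally, if $J=J'=0$, both differentials occur together and delete two acyclic summands. In no case does $b$ increase.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:first}]
We need the lowest weight in $P_g^{\F_p}-P_g^\Q$. By Lemma \ref{lem:tilt}(1), the first non-rational classes in $\Ext(T(m))$ have offset $2p-m$ if $m\le p-2$, and offset greater than $2p$ otherwise. The exterior algebra $\Lambda(x_1,\dots,x_{2a})$ is a sum of modules $T(m)$ with $m\le a$, all centred at weight $a$, and every such $m$ occurs. So $P_{a,1}^{\F_p}-P_{a,1}^\Q$ starts in weight $\max\{2p,a+p+2\}$. For $a\le p-2$ its first term is $(1+s)q^{2p}s^{-2}$.

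In Theorem \ref{thm:A}(2), the terms $P_{a,1}$ therefore contribute a series that starts with a positive term in weight $\max\{2p,g+p+2\}$. Each word $\mu\ne1,\alpha$ contributes $f(\mu)(1+s)/(1-t)$, where
\[
f(\mu)=q[\mu]\sum_{\substack{a\ge g\\ \mu\text{ not moving at }a}}(-q)^{a-g}(qs)^{j_a(\mu)}.
\]
Only $\alpha_1,\beta_0,\alpha\alpha_1,\alpha\beta_0$ have $|\mu|<4p$. The series $\Delta_g$ starts in weight at least $2p+3$, unless $(g,p)=(1,3)$.

For $(g,p)=(1,3)$, the term $q^6s^{-2}$ of $\Delta'_1$ cancels the contribution in weight $6$, and all contributions in weight $7$ are positive. In the other cases with $g\le p-2$, the answer is $2p$. For $p-1\le g\le2p-3$, the series $f(\alpha_1)$ starts in weight $2p+1$, and for $g\ge2p-1$ it starts in weight $2p+2$. In both cases no term has lower weight, and no negative term has the same weight.

For $g=2p-2$, summing geometric series gives
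\[
f(\alpha_1)+f(\beta_0)=0,\qquad f(\alpha\alpha_1)+f(\alpha\beta_0)=q^{2p+4}/s.
\]
The contribution of the latter is cancelled in weights below $3p+3$ by the terms of $\Delta_g$ with $\mu=\beta_0$. So the first torsion has weight $g+p+2=3p$.
\end{proof}

\part{The prime two}

\section{Proof of Theorem \ref{thm:C} and its corollaries}

We now work over $\Z_2$. Here $R=\Ext_\Gamma(\F_2,\F_2)=\F_2[\alpha_0,\alpha_1,\dots]$, with $\alpha_i$ in level $2^{i+1}$. The Bockstein is given by $\fb\alpha_0=0$ and $\fb\alpha_{i+1}=\alpha_i^2$, so the $\fb$-cohomology of $R$ is spanned by $1$ and $\alpha_0$.

For a graded $\Gamma$-module $M$, let $\tau_r(M)$ be the series counting the finite cyclic summands of $M/yM$ of order at least $2^r$.

\begin{lem}\label{lem:halve}
For $g,r\ge1$, the two series to be computed in Theorem \ref{thm:C} are
\[
\frac{1+q^2s}{s(1-t)}\,\tau_r(\delta W_g)\qquad\text{and}\qquad\frac1{s(1-t)}\,\tau_r(W_g).
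\]
\end{lem}

\begin{proof}
The action of $\Gamma$ on $K'$ factors through the map $\Gamma\to\Z_2[\eta]$ given by $y^{[m]}\mapsto(2^m/m!)\eta^m$, where $\eta$ acts as $\omega-ev$. Take a minimal free resolution of $\Z_2$ over $\Gamma$, and change base to $\Z_2[\eta]$. Since $2^m/m!$ is even for $m\ge1$, the differential of the resulting complex has the form $2d'$.

Modulo $(2,\eta)$, the differential $d'$ is dual to the Bockstein on $R$. So the complex with differential $d'$ is homotopy equivalent to a minimal complex with two generators, of levels $0$ and $2$. Its zeroth homology is $\Z_2[\eta]/(\eta)$, so that minimal complex is the cone of $\eta$.

The whole differential in Proposition \ref{prop:model} is thus twice that of a complex equivalent to the cone of $\eta$ on $K(W_g)$. Summands of order at least $2^{r+1}$ in the former correspond to summands of order at least $2^r$ in the homology of this cone. The homology
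\[
H(K(W_g))=\Gamma(v)\otimes(\ker\delta\oplus e\coker\delta)
\]
is free over $\Z_2$. So the torsion in the homology of the cone is the torsion of the cokernel of $\eta$ on $H(K(W_g))$.

We have $\ker\delta=\Z_2\oplus\delta W_g$, and $\coker\delta$ is the sum of $\Z_2$ and a copy of $\delta W_g$ shifted up by one in weight. On both copies of $\delta W_g$, $\eta$ acts as $\omega$. It kills $ev^{[m]}$ and sends $v^{[m-1]}$ to $\omega v^{[m-1]}-m\,ev^{[m]}$. This last relation creates no torsion, since $\omega$ is primitive for $g\ge1$.

Finally, torsion in $\widetilde H_d(C_n^+)$ corresponds to torsion in $H_{2n-d-1}(C_n)$, which accounts for the factor $1/s$. For $\Sigma_{g,1}$, set $e=0$.
\end{proof}

We say that a module is \emph{free in levels $\le L$} if it agrees with a free $\Gamma$-module in those levels. By \cite[Lemma 7.10 and Proposition 7.11]{BS}, the module $V^{\otimes u}$, called $B_u$ there, is free in offsets $\le1$. It is also self-dual.

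\begin{lem}\label{lem:syz}
Let $F_\bullet\to\Z_2$ be a resolution whose terms are free in levels $\le L$, and let $B_j$ be the image of $F_{j+1}\to F_j$. In each level $\ell$ with $4\le\ell\le L$, the coefficient of
\[
\tau_r(B_j)+\tau_r(B_{j+1})-\tau_r(F_{j+1})
\]
is the number of $r$-sequences $\nu$ of length $j+1$ with $|\nu|=\ell$.
\end{lem}

\begin{proof}
We work in level $\ell$ throughout. The complex $G=F/yF$ computes $\operatorname{Tor}^{\Z_2[y]}(\Z_2,\Z_2)$, so it is exact. It follows that $B_j/yB_j\cong dG_{j+1}$.

We have $\Gamma/y\Gamma=\bigoplus_m(\Z_2/m)\,y^{[m]}$. Hence $2^{r-1}G/2^rG\cong(F/2)\otimes_{\Gamma_r}\F_2$, where $\Gamma_r\subset\Gamma/2$ is spanned by the $y^{[m]}$ with $m<2^r$. The homology of this complex is the subspace $R_r^*\subset R^*$ dual to the quotient $R_r=\F_2[\alpha_0,\dots,\alpha_{r-1}]$ of $R$. We get long exact sequences
\[
\cdots\to H(2^{r-1}G)\xrightarrow{\ \psi_r\ }R_r^*\xrightarrow{\ \partial_r\ }H(2^rG)\to H(2^{r-1}G)\to\cdots.
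\]
Comparison with the torsion-free complex $F\otimes_\Gamma\Z_2$ shows that $\psi_{r+1}\partial_r$ is the restriction of the dual Bockstein $\fb^*$.

Call a monomial \emph{sharp} if its last generator is some $\alpha_i$, $i\ge1$, with exponent one. In level $\ell$, replacing this $\alpha_i$ by $\alpha_{i-1}^2$ is a bijection from the sharp monomials to all the others. The Bockstein of a sharp monomial is its partner plus sharp monomials ending in the same $\alpha_i$. These Bocksteins therefore form a basis of $\im\fb$.

Consequently the rank of $\fb^*$ on $R_r^*$ is the number $n_r$ of sharp monomials with $i\le r$. Its kernel has dimension $n_{r-1}$, the number of sharp monomials in $R_r$. So the kernel equals $\fb^*(R_{r-1}^*)$.

We claim that every $\psi_r$ is injective, with image $\fb^*(R_{r-1}^*)$. This is clear for $r=1$. If it holds for $r$, then $\partial_r$ is surjective, and its kernel is the kernel of $\fb^*$ on $R_r^*$. So it holds for $r+1$. Thus
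\[
\theta_j:=\dim H_j(2^rG)-\dim H_j(2^{r-1}G)
\]
is the number of sharp monomials with $j$ factors that end in $\alpha_r$. These correspond to the $r$-sequences of length $j$.

For a module $A$ let $\lambda(A)$ be the length of $2^{r-1}A/2^rA$. The boundaries of $2^rG$ are $2^r\,dG$. So the cycles of $2^rG_{j+1}$ have colength $\lambda(dG_{j+2})-\theta_{j+1}$ in the cycles of $2^{r-1}G_{j+1}$. It follows that
\[
\lambda(G_{j+1})=\lambda(dG_{j+1})+\lambda(dG_{j+2})-\theta_{j+1}.
\]
The number $\lambda(A)$ is the rank of $A$ plus the number of its finite summands of order at least $2^r$. Ranks are additive because $G$ is exact, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:two}
For $g\ge0$ and $r\ge1$ we have
\[
\tau_r(\delta X_{g+1})+q^{-1}\tau_r(\delta X_g)-\tau_r(\delta(Q\otimes X_g))=q^{-1}\Theta_{g,r}.
\]
\end{prop}

\begin{proof}
Since $Q\otimes X_g$ is acyclic, \eqref{eq:ses} gives exact sequences
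\begin{equation}\label{eq:bound}
0\to(\delta X_g)^{j+1}\to(\delta(Q\otimes X_g))^j\to(\delta X_{g+1})^j\to0\qquad(j\ge0).
\end{equation}
In degree $j=-1$, the first two terms are $(\delta X_g)^0$ and $V^{\otimes g}$, which have the same $\tau_r$, and the third is zero. By \eqref{eq:untwist}, the middle term of \eqref{eq:bound} is $(\sigma\otimes X_g^{j+1})\oplus(z\otimes X_g^j)$. It is a sum of tensor powers of $V$ with centres $c=g+j+1$ and $c+1$.

Fix $c$, and splice the sequences \eqref{eq:bound} with $g+j+1=c$. We get a finite resolution $F_\bullet\to\Z_2$ with $F_0=V^{\otimes c}$, in which $B_j=(\delta X_{c-j})^j$ and $F_{j+1}$ is the middle term above. Its terms are free in levels $\le c+1$. Lemma \ref{lem:syz} computes the failure of additivity of $\tau_r$ in levels from $4$ to $c+1$, and there is no torsion in lower levels. An $r$-sequence $\nu$ of length $k=j+1$ contributes in weight $|\nu|+k-1$. The condition $|\nu|\le c+1$ reads $|\nu|-k\le g+1$. These contributions sum to $q^{-1}\Theta_{g,r}$.

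Now restrict to levels $\ge c$. There the augmentation module is absent, and the duals of the $F_j$ agree with free modules. A bounded exact complex of projective objects splits, so \eqref{eq:bound} splits in this range. Hence $\tau_r$ is additive in levels $\ge c+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The module $\Lambda(x_1,\dots,x_{2g})$ is a sum of tensor powers of $V$ centred at weight $g$. So it is free in weights $\le g+1$, with $\binom{2g}n-\binom{2g}{n-2}$ generators in weight $n$. The map $\omega\colon\Lambda^{n-2}\to\Lambda^n$ is dual to $\omega\colon\Lambda^{2g-n}\to\Lambda^{2g+2-n}$. From the description of $\Gamma/y\Gamma$ we recover the formula $\tau_r(\Lambda)=L_{g,r}$ of \cite{LP}. Hence $\tau_r(W_g)=L_{g,r}/(1-q^2)^{2g}$, and Lemma \ref{lem:halve} gives the result for $\Sigma_{g,1}$.

By \eqref{eq:untwist}, $\tau_r(\delta(Q\otimes W_g))=(q^{-1}+q^2)\tau_r(W_g)$. Lemma \ref{lem:split} and Proposition \ref{prop:two} give
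\begin{equation}\label{eq:rec2}
\tau_r(\delta W_g)+q\,\tau_r(\delta W_{g+1})=\frac{1+q^3}{(1-q^2)^{2g+2}}L_{g,r}+\Theta_{g,r}.
\end{equation}
Iterate this identity and apply Lemma \ref{lem:halve}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
The right side of \eqref{eq:rec2} vanishes for $g+2<2^{r+1}$, and $\delta W_0=0$. So $\tau_r(\delta W_g)=0$ when $g+1<2^{r+1}$. If $g+1\ge2^{r+1}$, then $L_{g,r}\ne0$, and the positive part of $\Lambda(x_1,\dots,x_{2g})$ is a summand of $\delta W_g$. So $\tau_r(\delta W_g)\ne0$. Finally, comparing $P_g^{\F_2}$ with $P_g^\Q$ shows that $H_1(C_2(\Sigma_g);\Z)$ has $2$-torsion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Every monomial $t^ns^i$ of $k_0(W_g)$ satisfies $n\le2i$. The same holds for $(1-t)P_g^{\F_2}$, and for $1-t$ times the series in Theorem \ref{thm:C}. By \eqref{eq:PDelta} and Theorem \ref{thm:B}, any dependence on $n$ in the range $n\ge2i$ comes from the series $\Delta_g$.

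A term of $\Delta_g-\Delta'_g$ has weight $n=|\mu|+l+m+1$, where $p$ divides $|\mu|$ and $g\equiv-l\pmod p$. So $m\equiv n+g-1\pmod p$, and in the stable range the term is present exactly when $p\nmid n+g-1$. A term of $\Delta'_g$ is present exactly when $n\equiv\ell\pmod3$, that is, when $3\mid n+g-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} A. Bianchi and A. Stavrou, \emph{Homology of configuration spaces of surfaces modulo an odd prime}, arXiv:2307.08664.

\bibitem{BCT} C.-F. B\"odigheimer, F. R. Cohen and L. R. Taylor, \emph{On the homology of configuration spaces}, Topology 28 (1989), 111--123.

\bibitem{CP} F. Cantero and M. Palmer, \emph{On homological stability for configuration spaces on closed background manifolds}, Doc. Math. 20 (2015), 753--805.

\bibitem{CZ} M. Chen and A. Y. Zhang, \emph{Mod $p$ homology of unordered configuration spaces of $p$ points in parallelizable surfaces}, Proc. Amer. Math. Soc. 152 (2024), 2239--2248.

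\bibitem{Donkin} S. Donkin, \emph{On tilting modules for algebraic groups}, Math. Z. 212 (1993), 39--60.

\bibitem{DCK} G. C. Drummond-Cole and B. Knudsen, \emph{Betti numbers of configuration spaces of surfaces}, J. London Math. Soc. 96 (2017), 367--393.

\bibitem{EFS} D. Eisenbud, G. Fl{\o}ystad and F.-O. Schreyer, \emph{Sheaf cohomology and free resolutions over exterior algebras}, Trans. Amer. Math. Soc. 355 (2003), 4397--4426.

\bibitem{FM} A. Faulkner Valiente and M. Miller Eismeier, \emph{A Lefschetz decomposition over $\Z$, and applications}, arXiv:2507.00844.

\bibitem{Gruber} J. Gruber, \emph{Linkage and translation for tensor products of representations of simple algebraic groups and quantum groups}, arXiv:2304.07796.

\bibitem{IR} N. Idrissi and V. Roca i Lucio, \emph{Odd-primary torsion in the homology of unordered configurations on the torus}, arXiv:2607.23459.

\bibitem{Jantzen} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, American Mathematical Society, 2003.

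\bibitem{LP} S. T. Lee and J. A. Packer, \emph{The cohomology of the integer Heisenberg groups}, J. Algebra 184 (1996), 230--250.

\bibitem{McNinch} G. J. McNinch, \emph{Filtrations and positive characteristic Howe duality}, Math. Z. 235 (2000), 651--685.

\bibitem{Napolitano} F. Napolitano, \emph{On the cohomology of configuration spaces on surfaces}, J. London Math. Soc. 68 (2003), 477--492.

\bibitem{Parker} A. E. Parker, \emph{Higher extensions between modules for $\SL_2$}, Adv. Math. 209 (2007), 381--405.

\bibitem{RW} O. Randal-Williams, \emph{Configuration spaces as commutative monoids}, with an appendix with Q. P. Ho, arXiv:2306.02345.

\bibitem{Salvatore} P. Salvatore, \emph{Configuration spaces on the sphere and higher loop spaces}, Math. Z. 248 (2004), 527--540.

\bibitem{Schiessl} C. Schiessl, \emph{Integral cohomology of configuration spaces of the sphere}, Homology Homotopy Appl. 21 (2019), 283--302.

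\end{thebibliography}

\end{document}
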